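\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\sfrak}{\mathfrak{s}}
\newcommand{\Awf}{\mathcal{A}}
\newcommand{\Bwf}{\mathcal{B}}
\newcommand{\Iwf}{\mathcal{I}}
\newcommand{\Nwf}{\mathcal{N}}
\newcommand{\Pwf}{\mathcal{P}}
\newcommand{\Ywf}{\mathcal{Y}}
\newcommand{\Gs}{\mathsf{G}}
\newcommand{\la}{\langle}
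\newcommand{\ra}{\rangle}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\menos}{\smallsetminus}
\newcommand{\conc}{{}^\frown}

\begin{document}

\title[Splitting, Bounding, and Pseudocompact Mad Families]{Splitting, Bounding, and Pseudocompact Mad Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a mad family whose Isbell--Mr\'owka space has a pseudocompact Vietoris hyperspace, assuming only that $\sfrak<\aleph_\omega$, or that $\sfrak=\bfrak$, or that there is no inner model with a measurable cardinal. Hence the existence problem of Hru\v{s}\'ak, Hern\'andez-Hern\'andez and Mart\'inez-Ruiz has a positive answer when $\cfrak\leq\aleph_\omega$, and a negative answer would require large cardinals. The family is completely separable and all powers of its hyperspace are pseudocompact.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

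The splitting number $\sfrak$, the bounding number $\bfrak$ and the almost disjointness number $\afrak$ satisfy $\bfrak\leq\afrak$, and much work has gone into pulling them apart. Shelah obtained $\bfrak<\afrak=\sfrak$ with creatures \cite{Sh84} and $\mathfrak{d}<\afrak$ with templates \cite{Sh04}, Brendle and Fischer \cite{BF} obtained $\bfrak=\afrak<\sfrak$ with arbitrary regular values, and Fischer and Mej\'ia \cite{FM} obtained $\aleph_1<\sfrak<\bfrak<\afrak$ without large cardinals. One reason to care about the order of these three cardinals is that it governs which mad (maximal almost disjoint) families we know how to construct. The model case is the problem of Erd\H{o}s and Shelah \cite{ES} on completely separable mad families. Building on work of Balcar, Do\v{c}k\'alkov\'a and Simon \cite{BDS}, Shelah \cite{Sh11} constructed such a family if $\sfrak<\afrak$, and in the other two orders under a pcf hypothesis, which holds if $\cfrak<\aleph_\omega$ or if there is no inner model with a measurable cardinal. Mildenberger, Raghavan and Stepr\=ans \cite{MRS} removed that hypothesis when $\sfrak=\afrak$, and Raghavan and Stepr\=ans \cite{RS} adapted the method to weakly tight families.

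For another well-known class of mad families no theorem of this kind has been available. A mad family $\Awf$ is called \emph{pseudocompact} if the Vietoris hyperspace $\exp(\Psi(\Awf))$ of its Isbell--Mr\'owka space is pseudocompact. The notion arose in 2007 in the work of Hru\v{s}\'ak, Hern\'andez-Hern\'andez and Mart\'inez-Ruiz \cite{HHM} on a question of Ginsburg \cite{Gi}. They showed that every mad family is pseudocompact if $\mathfrak{p}=\cfrak$ and that some mad family is not if $\mathfrak{h}<\cfrak$, and they asked whether a pseudocompact mad family exists in ZFC. The problem has been repeated in \cite{Hr,GHRTT,CR,RY}, among other places. Guzm\'an, Hru\v{s}\'ak, Rodrigues, Todor\v{c}evi\'c and Tomita \cite{GHRTT} determined when all mad families are pseudocompact. Corral and Rodrigues \cite{CR} proved existence under $\afrak<\sfrak$, and existence is also known under $\diamondsuit(\bfrak)$ and under $\mathfrak{ap}=\cfrak$ (see the introduction of \cite{RY}). Most recently, Rodrigues and Ynone \cite{RY} proved that under $\bfrak=\cfrak$ every infinite almost disjoint family of size ${<}\cfrak$ extends to a pseudocompact mad family. These results do not decide the problem even for $\cfrak=\aleph_2$.

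In this paper we construct pseudocompact mad families in every order of $\sfrak$, $\bfrak$ and $\afrak$, under the same sort of hypothesis as in Shelah's theorem. Pseudocompactness asks, for each sequence $\la C_n\ra_{n<\omega}$ of disjoint finite sets, for an ultrafilter $p$ such that every selector of the $C_n$ over a set in $p$ is met by a member of the family that also meets $p$-almost all $C_n$. There are $\cfrak$ many selectors. If the index set is shrunk for each of them in turn, we need a decreasing sequence of length $\cfrak$, which may not exist. Our first observation is that the two demands can be met by \emph{different} members of an auxiliary mad family, which are afterwards glued in pairs. Complete separability supplies members of the first kind. For the second kind we need $\cfrak$ many members that are selectors over one and the same index set.

To obtain them, we run Shelah's tree construction on \emph{thick} sets, those whose intersections with the $C_n$ have unbounded size. A thick set that reaches an unused node of the tree carries a perfect set of selectors with a common index set, and these can be added one by one later on. Two difficulties appear that have no counterpart for infinite sets. A thick set follows a branch only up to errors of bounded width, and these have to be removed (Lemma~\ref{AvoidThin}). Also, when $\sfrak<\bfrak$, we cannot rely on a splitting family to cut a thick set into two thick sets, so we build further splitting sets out of the branch itself (Lemma~\ref{NoFullBranch}). This leads to our main result.

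\begin{mainthm}
Assume that $\sfrak<\aleph_\omega$, or that $\sfrak=\bfrak$, or that there is no inner model with a measurable cardinal. Then there is a completely separable pseudocompact mad family $\Awf$. Moreover, $\exp(\Psi(\Awf))^I\times Y$ is pseudocompact for every set $I$ and every pseudocompact Tychonoff space $Y$.
\end{mainthm}

In particular there is a pseudocompact mad family whenever $\cfrak\leq\aleph_\omega$, and in every forcing extension of $L$, whatever values the three cardinals take there. We do not settle the problem in ZFC alone. What we show is that a negative answer cannot be proved consistent from the consistency of ZFC, so that the problem now has the same status as that of Erd\H{o}s and Shelah.

Section~\ref{SecPre} collects the preliminaries, including the guessing principle through which our hypotheses are used. Section~\ref{SecThick} develops the combinatorics of thick sets and Section~\ref{SecTree} treats labelled trees. The Main Theorem is proved in Section~\ref{SecMain}, and Section~\ref{SecQ} lists some questions.

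\section{Preliminaries}\label{SecPre}

\subsection{Classical cardinal invariants}
Our reference is \cite{Bl}. A set $x$ \emph{splits} $X$ if $X\cap x$ and $X\menos x$ are both infinite, and $\sfrak$ is the least size of a family splitting every infinite subset of $\omega$. The cofinality of $\sfrak$ is uncountable. The least size $\bfrak$ of a $\leq^*$-unbounded subset of $\omega^\omega$ is regular and uncountable. Fix an unbounded $\leq^*$-increasing sequence $\la f_\beta\ra_{\beta<\bfrak}$ of strictly increasing functions. For every $h\in\omega^\omega$ and all large enough $\beta$ we have $h(n)<f_\beta(n)$ for infinitely many $n$.

A family is \emph{block-splitting} if, for every partition of $\omega$ into finite intervals, one of its members contains infinitely many of the intervals and is disjoint from infinitely many. By Kamburelis and W\k{e}glorz \cite{KW}, the least size of such a family is $\max\{\bfrak,\sfrak\}$.

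Two sets are \emph{a.d.} if their intersection is finite. An \emph{a.d. family} is a set of pairwise a.d. infinite subsets of $\omega$, and it may be finite. A \emph{mad family} is an infinite maximal a.d. family, and $\afrak$ is the least size of one. $\Iwf(\Awf)$ is the ideal generated by $\Awf$ and the finite sets, and the sets outside it are \emph{positive}. A mad family is \emph{completely separable} if each positive set contains one of its members. Ultrafilters are always free ultrafilters on $\omega$.

\subsection{Hyperspaces}
The space $\Psi(\Awf)$ is $\omega\cup\Awf$, where the points of $\omega$ are isolated and the basic neighbourhoods of $A\in\Awf$ are the sets $\{A\}\cup(A\menos m)$, $m<\omega$. Every subset of $\Awf$ is closed. The hyperspace $\exp(\Psi(\Awf))$ consists of the nonempty closed sets. Its topology is generated by the sets $\{F:F\subseteq O\}$ and $\{F:F\cap O\neq\emptyset\}$ for $O$ open, and the nonempty finite subsets of $\omega$ are dense in it.

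A space is \emph{pseudocompact} if every continuous real-valued function on it is bounded. This holds whenever each sequence of nonempty open sets \emph{clusters}, that is, some point has all its neighbourhoods meeting infinitely many terms. For Tychonoff spaces the converse is also true. A point $x$ is a \emph{$p$-limit} of $\la x_n\ra_{n<\omega}$ if $\{n:x_n\in O\}\in p$ for each neighbourhood $O$ of $x$.

\begin{definition}
A mad family $\Awf$ is \emph{totally pseudocompact} if for every sequence $\la F_n\ra_{n<\omega}$ of nonempty finite subsets of $\omega$ there is an infinite $a\subseteq\omega$ such that the sequence has a $p$-limit in $\exp(\Psi(\Awf))$ for every ultrafilter $p\ni a$.
\end{definition}

The next lemma is a standard argument going back to Frol\'ik \cite{Fr}.

\begin{lemma}\label{Products}
If $\Awf$ is totally pseudocompact, then $\exp(\Psi(\Awf))^I\times Y$ is pseudocompact for every set $I$ and every pseudocompact Tychonoff space $Y$.
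\end{lemma}
\begin{proof}
Let $O_n\times V_n$ be nonempty basic open sets. Choose $x_n\in O_n$ whose coordinates are finite subsets of $\omega$, all but finitely many of them equal to $\{0\}$. Only countably many coordinates depend on $n$. Passing to subsequences and diagonalizing, we find an infinite $a$ such that $\la x_n\ra_{n<\omega}$ has a $p$-limit for every $p\ni a$. Let $\la V_n\ra_{n\in a}$ cluster at $y$, and let $p$ contain $\{n\in a:V\cap V_n\neq\emptyset\}$ for each neighbourhood $V$ of $y$. If $x$ is a $p$-limit of $\la x_n\ra_{n<\omega}$, then $\la O_n\times V_n\ra_{n<\omega}$ clusters at $(x,y)$.
\end{proof}

A \emph{fin sequence} is a sequence $C=\la C_n\ra_{n<\omega}$ of pairwise disjoint nonempty finite subsets of $\omega$, called its \emph{blocks}. Put $d_C(X)=\{n:X\cap C_n\neq\emptyset\}$. A \emph{selector of $C$ over $b$} is a subset of $\bigcup_{n\in b}C_n$ with exactly one point in $C_n$ for each $n\in b$. The following criterion is a variant of the characterizations in \cite{HHM,GHRTT}.

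\begin{lemma}\label{Criterion}
Let $\Awf$ be a mad family. Suppose that for every fin sequence $C$ there is an infinite $a\subseteq\omega$ such that:
\begin{itemize}
\item[$(*)$] if $p$ is an ultrafilter, $b\in p$, $b\subseteq a$, and $X$ is a selector of $C$ over $b$, then there is $A\in\Awf$ with $A\cap X$ infinite and $d_C(A)\in p$.
\end{itemize}
Then $\Awf$ is totally pseudocompact.
\end{lemma}
\begin{proof}
Fix $C$, $a$ as in $(*)$ and $p\ni a$. The set $F=\{A\in\Awf:d_C(A)\in p\}$ is closed, and nonempty by $(*)$. We check that it is a $p$-limit of $C$. Let $O\supseteq F$ be open. If $b=\{n\in a:C_n\not\subseteq O\}$ were in $p$, we could apply $(*)$ to a selector over $b$ disjoint from $O$. This would give $A\in F$ with $A\menos O$ infinite, although $O$ is a neighbourhood of $A$. Next, if an open set $O$ has a point $A\in F$, then $O$ meets $C_n$ for all but finitely many $n\in d_C(A)$.

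Now let $\la F_n\ra_{n<\omega}$ be any sequence of nonempty finite subsets of $\omega$. By compactness of $2^\omega$ we may pass to a subsequence and assume that there are $U\subseteq\omega$ and $m_0<m_1<\cdots$ with $F_n\cap m_n=U\cap m_n$ and $F_n\subseteq m_{n+1}$. We may also assume that the pairwise disjoint sets $C_n=F_n\menos m_n$ are all empty or all nonempty. Let $\overline U$ be the closure of $U$ in $\Psi(\Awf)$. An open set containing $\overline U$ contains every $U\cap m_n$, and an open set meeting $\overline U$ meets almost all of them. So in the first case the $F_n$ converge to $\overline U$. In the second case, $\overline U\cup F$ is a $p$-limit of $\la F_n\ra_{n<\omega}$ whenever $F$ is a $p$-limit of $C$.
\end{proof}

\subsection{A guessing principle}
The following is a form of the pcf hypothesis of \cite{Sh11}.

\begin{definition}
For an uncountable cardinal $\kappa$, $\Gs(\kappa)$ says that there are functions $u_\eta:\omega\to\eta$, for $0<\eta<\kappa$, such that for each $S\subseteq\kappa$ of order type $\omega_1$ there is $\eta<\sup S$ with $S\cap\ran u_\eta$ infinite.
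\end{definition}

The next lemma is known in substance (see \cite{Sh11}). We prove the exact form that we need. Here $\cf([\mu]^\omega)$ is the least size of a $\subseteq$-cofinal family of countable subsets of $\mu$.

\begin{lemma}\label{Guess}
Suppose that $\square_\mu$ holds and $\cf([\mu]^\omega)=\mu^+$ for every uncountable cardinal $\mu<\kappa$ of countable cofinality. Then $\Gs(\kappa)$ holds. In particular, it holds if $\kappa\leq\aleph_\omega$, and it holds for all $\kappa$ if there is no inner model with a measurable cardinal.
\end{lemma}
\begin{proof}
By induction, $\cf([\nu]^\omega)\leq\nu^+$ for all infinite $\nu<\kappa$, and $\cf([\nu]^\omega)=\nu$ when $\cf(\nu)>\omega$. Fix an uncountable cardinal $\mu<\kappa$. For each nonzero multiple $\gamma<\mu^+$ of $\mu$ we choose a family $\Pwf_\gamma=\{P_{\gamma,i}:i<\mu\}$ of countable subsets of $\gamma$ so that:
\begin{itemize}
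\item[$(\dagger)$] if $S\subseteq\mu^+$ has order type $\omega_1$ and $\delta=\sup S$ is a limit of multiples of $\mu$, then $S\cap P_{\gamma,i}$ is infinite for some $\gamma<\delta$ and $i<\mu$.
\end{itemize}
If $\cf(\mu)>\omega$, let $\Pwf_\gamma$ be cofinal in $[\gamma]^\omega$. If $\cf(\mu)=\omega$, let $\la c_\alpha\ra$ be a $\square_\mu$-sequence with all order types below $\mu$, and let $\mu=\sup_n\mu_n$ with $\mu_n<\mu$. Write each $\beta<\mu^+$ as $\bigcup_nD_{\beta,n}$ with $|D_{\beta,n}|\leq\mu_n$. For limit $\alpha<\mu^+$, the set $B_{\alpha,n}=\bigcup_{\beta\in c_\alpha}D_{\beta,n}\subseteq\alpha$ has size ${<}\mu$. Let $\Pwf_\gamma$ include a cofinal family of countable subsets of $B_{\alpha,n}$ for every limit $\alpha\leq\gamma$ and every $n$. Given $S$ and $\delta$ as in $(\dagger)$, we have $\delta=\bigcup_nB_{\delta,n}$, so some $B_{\delta,n}$ contains a countably infinite subset of $S$. As $\cf(\delta)=\omega_1$, this subset lies in $B_{\alpha,n}$ for some limit point $\alpha<\delta$ of $c_\delta$. So $(\dagger)$ holds.

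We now define countable sets $U_\eta\subseteq\eta$ such that $\la U_\eta\ra_{\eta<\mu}$ has the guessing property for every uncountable cardinal $\mu\leq\kappa$. For $\eta<\omega_1$ put $U_\eta=\eta$. To pass from $\mu$ to $\mu^+$, put
\[U_{\gamma+i}=\{\gamma+j:j\in U_i\}\cup P_{\gamma,i}\]
for $\gamma<\mu^+$ a nonzero multiple of $\mu$ and $i<\mu$. If $\sup S$ is a limit of multiples of $\mu$, then $S$ is guessed by $(\dagger)$. Otherwise a tail of $S$ lies in one interval $[\gamma,\gamma+\mu)$ with $\gamma$ a multiple of $\mu$, and the inductive hypothesis applies to its translate. At a limit cardinal $\lambda$ only sets $S$ cofinal in $\lambda$ are new. The first $\omega$ elements of such an $S$ lie below some regular uncountable $\mu<\lambda$, and they are covered by a member of the cofinal family $\Pwf_\mu$ used in passing to $\mu^+$. Finally, let $u_\eta$ map $\omega$ onto $U_\eta\cup\{0\}$.

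The hypothesis of the lemma is vacuous for $\kappa\leq\aleph_\omega$. If there is no inner model with a measurable cardinal, it follows in the usual way from the covering lemma for the Dodd--Jensen core model \cite{DJ}, since that model satisfies GCH and $\square_\mu$ for all $\mu$ \cite{We}.
\end{proof}

\section{Thick sets}\label{SecThick}

Throughout this section, fix a fin sequence $C$ and write $d=d_C$.

\begin{definition}
A set $X\subseteq\omega$ is \emph{thick} if $\sup_n|X\cap C_n|=\infty$, and \emph{thin} otherwise. A thick set $X$ is \emph{uniformly thick} if $X\subseteq\bigcup_nC_n$ and $|X\cap C_n|$ tends to infinity along $d(X)$. A \emph{$k$-chunk} of $X$ is a $k$-element subset of $X$ contained in one block.
\end{definition}

The thin sets form an ideal that contains the finite sets. A thick set has $k$-chunks for every $k$ above any given integer. By choosing larger and larger chunks in different blocks we see that each thick set has a uniformly thick subset, and that each countable $\subseteq^*$-decreasing sequence of thick sets has a thick pseudo-intersection.

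The first lemma is a form of the inequality $\sfrak\leq\mathrm{cov}^*(\mathcal{ED}_{\mathrm{fin}})$ of Hru\v{s}\'ak, Meza-Alc\'antara and Minami \cite{HMM}.

\begin{lemma}\label{AvoidThin}
If $Z$ is thick and $\Ywf$ is a family of fewer than $\sfrak$ thin sets, then $Z$ has a thick subset that is a.d. from every member of $\Ywf$.
\end{lemma}
\begin{proof}
Shrinking $Z$ and the blocks, and reindexing, we may assume that $Z=\bigcup_nC_n$, that $|C_n|\to\infty$, and that all members of $\Ywf$ are subsets of $Z$.

Suppose first that $|\Ywf|<\bfrak$. List $C_n=\{c_n(j):j<|C_n|\}$. Each $Y\in\Ywf$ is covered by finitely many sets of the form $\{c_n(g(n)):n<\omega\}$. Let $\mathcal G$ consist of the functions $g$ used in these covers together with $n\mapsto|C_n|-1$. As $|\mathcal G|\cdot\aleph_0<\sfrak$, there is an infinite $a$ not split by any set $g^{-1}\{j\}$ with $g\in\mathcal G$. On $a$, each $g\in\mathcal G$ is eventually constant or tends to infinity. Let $\varphi$ be strictly increasing and eventually dominate $j\mapsto\sup\{n\in a:g(n)\leq j\}$ for all $g$ of the second kind. For $n>\varphi(0)$ let $h(n)$ be the largest $j$ with $\varphi(j)<n$. Then $h$ tends to infinity, and for each $g$ of the second kind $h(n)<g(n)$ for almost all $n\in a$. The points $c_n(j)$ with $n\in a$ large and $h(n)/2\leq j<h(n)$ form the required set.

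Now suppose that $\bfrak\leq|\Ywf|$, so $\bfrak<\sfrak$. For $\beta<\bfrak$ put $k^\beta_0=0$ and $k^\beta_{j+1}=f_\beta(k^\beta_j)+1$. Fix an injection $h_\beta:\omega\to Z$ that maps each interval $[k^\beta_j,k^\beta_{j+1})$ into a single block. Take an infinite $B$ not split by any $h_\beta^{-1}[Y]$, for $\beta<\bfrak$ and $Y\in\Ywf$. For some $\beta$, there are infinitely many $n$ such that $[n,f_\beta(n)]$ contains $2n$ points of $B$. This interval is covered by two consecutive intervals $[k^\beta_j,k^\beta_{j+1})$, so $h_\beta[B]$ is thick. A set $Y\in\Ywf$ does not split $h_\beta[B]$ and, being thin, does not almost contain it. So $h_\beta[B]$ is a.d. from $Y$.
\end{proof}

For the rest of the section, fix also an a.d. family $\Awf$.

\begin{definition}
A set is \emph{poor} (for $\Awf$ and $C$) if it is covered by a thin set together with finitely many members of $\Awf$. Otherwise it is \emph{rich}.
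\end{definition}

The poor sets form an ideal. A set having thick intersection with infinitely many members of $\Awf$ is rich, and so is a thick set having thin intersection with all of them.

\begin{lemma}\label{Rich}
Let $X$ be rich.
\begin{enumerate}[(a)]
\item There are thick sets $T_j\subseteq X$, $j<\omega$, such that every set having thick intersection with each $T_j$ is rich.
\item If $X\supseteq X_0\supseteq X_1\supseteq\cdots$ are rich, then they have a rich pseudo-intersection contained in $X$.
\item If $\Nwf\subseteq\Awf$ and $|\Nwf|<\bfrak$, then there is a thick $Z\subseteq X$ such that $Z\cap A$ is thin for all $A\in\Nwf$.
\item If $X\cap Y_k$ is poor for each $k<\omega$, then $X\menos\bigcup_k(Y_k\menos f_\beta(k))$ is rich for some $\beta<\bfrak$.
\item Every block-splitting family has a member $x$ such that $X\cap x$ and $X\menos x$ are both rich.
\end{enumerate}
\end{lemma}
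\begin{proof}
(a) If there are distinct $A_j\in\Awf$, $j<\omega$, with $X\cap A_j$ thick, put $T_j=X\cap A_j$. Otherwise, remove from $X$ the finitely many members of $\Awf$ that have thick intersection with it, and let each $T_j$ be the remaining set.

(b) Given $A_0,\ldots,A_{k-1}\in\Awf$, choose a thick pseudo-intersection $Z_k\subseteq X_k$ of the thick sets $X_j\menos\bigcup_{i<k}A_i$, $j<\omega$. If $Z_k$ is rich, we are done. If not, $Z_k\cap A_k$ is thick for some $A_k\in\Awf$, which differs from the previous ones. If this goes on forever, $\bigcup_k(Z_k\cap A_k)$ is rich and almost contained in every $X_j$.

(c) If only finitely many members of $\Nwf$ have thick intersection with $X$, remove them from $X$. Otherwise take distinct $A_k\in\Nwf$ with $X\cap A_k$ thick. As $|\Nwf|<\bfrak$, there is $g\in\omega^\omega$ such that each $A\in\Nwf$ satisfies $A\cap A_k\subseteq g(k)$ for almost all $k$. Let $s_k$ be a $k$-chunk of $(X\cap A_k)\menos g(k)$. Then $\bigcup_ks_k$ is thick and a.d. from every member of $\Nwf$.

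(d) By (b) there is a rich $X'\subseteq X$ that is a.d. from every $Y_k$. Let $T_j\subseteq X'$ be as in (a). For $j\leq n$ choose an $n$-chunk $s_{j,n}$ of $T_j$ disjoint from $Y_0\cup\cdots\cup Y_n$. There is $\beta$ such that, for infinitely many $n$, all points of $\bigcup_{j\leq n}s_{j,n}$ are below $f_\beta(n)$. For such $n$ and $j\leq n$, the set $s_{j,n}$ is disjoint from $Y_k\menos f_\beta(k)$ for every $k$. So $X\menos\bigcup_k(Y_k\menos f_\beta(k))$ has thick intersection with each $T_j$.

(e) Let $T_j$ be as in (a). Apply the definition of block-splitting to a partition whose $n$-th interval contains an $n$-chunk of $T_j$ for each $j\leq n$.
\end{proof}

\section{Labelled trees}\label{SecTree}

From now on $\kappa=\sfrak$, and we assume that $\sfrak=\bfrak$ or that $\Gs(\kappa)$ holds, witnessed by $\la u_\eta\ra_{0<\eta<\kappa}$. We label the nodes of $2^{<\kappa}$ by subsets of $\omega$, as in \cite{Sh11,RS,MRS}. The length of $t\in2^{\leq\kappa}$ is denoted $|t|$.

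\begin{definition}
Let $e:2^{<\kappa}\to\Pwf(\omega)$, $t\in2^{\leq\kappa}$ and $\xi<|t|$. The set \emph{rejected by $t$ at $\xi$} is
\[R^t_\xi=\begin{cases}e(t\rest\xi)&\text{if }t(\xi)=0,\\ \omega\menos e(t\rest\xi)&\text{if }t(\xi)=1.\end{cases}\]
A set $X$ \emph{follows} $t$ if $X\cap R^t_\xi$ is finite for all $\xi<|t|$. Given an a.d. family and a fin sequence, $X$ \emph{weakly follows} $t$ if $X\cap R^t_\xi$ is poor for all $\xi<|t|$.
\end{definition}

Each $\xi<\kappa$ can be written uniquely as $(\omega\cdot2)\cdot\rho+i$ with $i<\omega\cdot2$. Call $\xi$ \emph{open} if $i\leq\omega$. Let $L_0$ and $L_1$ be the sets of those $\xi$ with $i=\omega+1$ and $i=\omega+2$, respectively. Fix a splitting family $\{x_\xi:\xi\in L_0\}$, chosen to be block-splitting if $\bfrak\leq\sfrak$. We also fix the following.
\begin{itemize}
\item If $\sfrak<\bfrak$, distinct ordinals $\ell(\eta,\alpha)\in L_1\menos\eta$, for $0<\eta<\kappa$ and $\alpha\in L_0$. They exist because $L_1$ can be divided into $\kappa$ many sets of size $\kappa$.
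\item If $\bfrak<\sfrak$, distinct ordinals $m(\eta,\beta)\in L_1\cap[\eta,\eta+\bfrak)$, for $0<\eta<\kappa$ and $\beta<\bfrak$. They exist because $L_1\cap[\bfrak\cdot\rho,\bfrak\cdot\rho+\bfrak)$ can be divided into $\bfrak$ many sets of size $\bfrak$, one for each $\eta$ in that interval.
\end{itemize}

\begin{definition}\label{DefLabel}
Let $E$ be a partial function from the nodes of open length to $\Pwf(\omega)$. The \emph{labelling induced by $E$} is defined by recursion on $|t|$.
\begin{enumerate}[(1)]
\item If $t\in\dom E$, then $e(t)=E(t)$.
\item If $|t|\in L_0$, then $e(t)=x_{|t|}$.
\item If $\sfrak<\bfrak$ and $|t|=\ell(\eta,\alpha)$, then
\[e(t)=\bigcup_{k\in x_\alpha}\Big(R^t_{u_\eta(k)}\menos\bigcup_{j<k}R^t_{u_\eta(j)}\Big).\]
\item If $\bfrak<\sfrak$ and $|t|=m(\eta,\beta)$, then $e(t)=\bigcup_{k<\omega}\big(R^t_{u_\eta(k)}\menos f_\beta(k)\big)$.
\item In all other cases $e(t)=\emptyset$.
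\end{enumerate}
\end{definition}

The label $e(t)$ depends only on the restriction of $E$ to $t$ and its initial segments. Clause (4) is modelled on Shelah's treatment of the case $\afrak<\sfrak$ in \cite{Sh11}, and the use of a block-splitting family comes from \cite{MRS}. In the next two lemmas, $e$ is an induced labelling, $\Awf$ is an a.d. family and $C$ is a fin sequence.

\begin{lemma}\label{Noise}
Let $X$ be rich and weakly follow $t\in2^{\leq\kappa}$. Assume that $|t|<\kappa$ or that $\sfrak<\bfrak$. Then there is a thick $Z\subseteq X$ such that $Z\cap R^t_\xi$ is thin for all $\xi<|t|$.
\end{lemma}
\begin{proof}
For $\xi<|t|$, let $\Nwf_\xi$ be the set of $A\in\Awf$ such that $A\cap X\cap R^t_\xi$ is thick. It is finite, because $X\cap R^t_\xi$ is poor. Put $\Nwf=\bigcup_{\xi<|t|}\Nwf_\xi$. We claim that $|\Nwf|<\bfrak$. If $\sfrak\leq\bfrak$, this is immediate from the assumption on $t$.

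Suppose that $\bfrak<\sfrak$ and $|\Nwf|\geq\bfrak$. Then
\[S=\Big\{\xi<|t|:\Nwf_\xi\not\subseteq\bigcup_{\zeta<\xi}\Nwf_\zeta\Big\}\]
has order type at least $\bfrak$. Applying $\Gs(\kappa)$ to its first $\omega_1$ elements, we get $\eta$ such that $S\cap\ran u_\eta$ is infinite and $S\cap\eta$ is countable. Thus $S\menos\eta$ still has order type at least $\bfrak$, and $\eta+\bfrak\leq|t|$. By Lemma~\ref{Rich}(d) there is $\beta<\bfrak$ such that $X\menos W$ is rich, where
\[W=\bigcup_{k<\omega}\big(R^t_{u_\eta(k)}\menos f_\beta(k)\big).\]
For $\xi=m(\eta,\beta)$ we have $\xi<|t|$ and $e(t\rest\xi)=W$. As $X$ weakly follows $t$, it must be that $R^t_\xi=W$. But $R^t_\zeta\subseteq^*W$ for each $\zeta\in\ran u_\eta$. So $\Nwf_\xi$ contains $\Nwf_\zeta$ for infinitely many $\zeta\in S$ and is infinite, a contradiction. This proves the claim.

Let $Z\subseteq X$ be given by Lemma~\ref{Rich}(c) for $\Nwf$, and fix $\xi<|t|$. The set $X\cap R^t_\xi$ is covered by a thin set and finitely many $A\in\Awf$. For each of these $A$, either $A\in\Nwf$ and $A\cap Z$ is thin, or $A\notin\Nwf$ and $A\cap X\cap R^t_\xi$ is thin. So $Z\cap R^t_\xi$ is thin.
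\end{proof}

\begin{lemma}\label{NoFullBranch}
No rich set weakly follows a sequence $t\in2^\kappa$.
\end{lemma}
\begin{proof}
If $\bfrak\leq\sfrak$, apply Lemma~\ref{Rich}(e). So assume that $\sfrak<\bfrak$ and that some rich set weakly follows $t\in2^\kappa$. Write $R_\xi=R^t_\xi$ and $d=d_C$. By Lemma~\ref{Noise} there is a thick $Z$ such that $Z\cap R_\xi$ is thin for all $\xi<\kappa$. We shall find a label on $t$ that cuts $Z$ into two thick sets, which is absurd.

We first choose uniformly thick sets $Z_i\subseteq Z$ and ordinals $\xi_i<\kappa$, for $i<\omega_1$, such that for all $i<j$
\[Z_j\subseteq^*Z_i\menos R_{\xi_i}\qquad\text{and}\qquad d(Z_j)\subseteq^*d(Z_i\cap R_{\xi_i}).\]
Given $Z_i$, let $\xi_i\in L_0$ be such that $x_{\xi_i}$ splits $Z_i$. Then $b=d(Z_i\cap R_{\xi_i})$ is infinite. Since $Z_i$ is uniformly thick and $Z\cap R_{\xi_i}$ is thin, the set $(Z_i\cap\bigcup_{n\in b}C_n)\menos R_{\xi_i}$ is thick. Let $Z_{i+1}$ be a uniformly thick subset of it. At limit steps take a uniformly thick pseudo-intersection inside $Z$. The $\xi_i$ are distinct, because $Z_j\cap R_{\xi_j}$ is infinite while $Z_j\cap R_{\xi_i}$ is finite for $i<j$.

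By $\Gs(\kappa)$ there are $\eta$ and a countably infinite $J\subseteq\omega_1$ with $\xi_i\in\ran u_\eta$ for all $i\in J$. Take $j<\omega_1$ above $J$ and an ultrafilter $q\ni d(Z_j)$. For each $i\in J$ we can pick, for $q$-almost all $n$, a point
\[z_i(n)\in C_n\cap Z_i\cap R_{\xi_i}.\]
If $i<i'$ are in $J$, then $z_i(n)\neq z_{i'}(n)$ for $q$-almost all $n$, as $Z_{i'}\cap R_{\xi_i}$ is finite.

The sets $D_k=R_{u_\eta(k)}\menos\bigcup_{k'<k}R_{u_\eta(k')}$ are pairwise disjoint, and for $i\in J$ finitely many of them cover $R_{\xi_i}$. So there is $k(i)$ with $z_i(n)\in D_{k(i)}$ for $q$-almost all $n$. If $w$ different elements of $J$ have the same value $k$, then $Z\cap D_k$ has a $w$-chunk. Since $Z\cap D_k$ is thin, the map $i\mapsto k(i)$ is finite-to-one, so its range is infinite. Let $x_\alpha$ split this range, and put $W=\bigcup_{k\in x_\alpha}D_k$. For infinitely many $i\in J$ we have $z_i(n)\in W$ for $q$-almost all $n$, and for infinitely many $i\in J$ we have $z_i(n)\notin W$ for $q$-almost all $n$. Hence $Z\cap W$ and $Z\menos W$ are both thick. As $W=e(t\rest\ell(\eta,\alpha))$, this is the desired contradiction.
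\end{proof}

\begin{definition}\label{DefSystem}
A \emph{system} is a pair $(E,P)$, where $E$ is as in Definition~\ref{DefLabel}, $P\subseteq\dom E$, and, for the induced labelling,
\begin{enumerate}[(i)]
\item for each $s\in P$, the set $E(s)$ is infinite and follows $s$;
\item if $s,s'\in P$ and $s\subsetneq s'$, then $s'(|s|)=0$.
\end{enumerate}
Put $\Awf(E,P)=\{E(s):s\in P\}$. A node $t$ is \emph{free} if there is no $s\in\dom E$ with $t\subseteq s$.
\end{definition}

For distinct $s,s'\in P$ the sets $E(s)$ and $E(s')$ are a.d. Indeed, if $s$ and $s'$ are incomparable, they reject complementary sets at the first place where they differ. If $s\subsetneq s'$, then $s'$ rejects $E(s)$ by (ii). So $\Awf(E,P)$ is an a.d. family. Note also that extending $E$ to free nodes changes no label on the old nodes of $\dom E$ or on their initial segments.

\begin{mainlemma}
Let $(E,P)$ be a system with $|\dom E|<\cfrak$, and let $C$ be a fin sequence such that $\omega$ is rich for $\Awf(E,P)$ and $C$. Then there are a free node $t\in2^{<\kappa}$ and a thick set $Z$ such that
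\begin{enumerate}[(a)]
\item $|t|$ is a multiple of $\omega\cdot2$,
\item $Z$ follows $t$, and
\item $t(|s|)=0$ for every $s\in P$ with $s\subsetneq t$.
\end{enumerate}
\end{mainlemma}
\begin{proof}
A rich set $X$ cannot weakly follow two incomparable sequences. So there is a longest sequence $t(X)$ that it weakly follows, and $|t(X)|<\kappa$ by Lemma~\ref{NoFullBranch}. By maximality, the sets
\[X^0=X\menos e(t(X))\qquad\text{and}\qquad X^1=X\cap e(t(X))\]
are both rich. Moreover, $X^i$ weakly follows $t(X)\conc i$.

Put $X_\emptyset=\omega$ and $X_{\sigma\conc i}=(X_\sigma)^i$ for $\sigma\in2^{<\omega}$. Then $t(X_\sigma)\conc i\subseteq t(X_{\sigma\conc i})$. The sequences $t_r=\bigcup_nt(X_{r\rest n})$, for $r\in2^\omega$, are pairwise incomparable, and they have length ${<}\kappa$ because $\cf(\kappa)>\omega$. Since $|\dom E|<\cfrak$, some $t_r$ is free. By Lemma~\ref{Rich}(b), the sets $X_{r\rest n}$ have a rich pseudo-intersection, and it weakly follows $t_r$.

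If a rich set weakly follows a node, then one of the two parts into which the label of that node divides it is rich and weakly follows an immediate successor. Repeating this countably many times, with Lemma~\ref{Rich}(b) at limits, we reach a node $t\supseteq t_r$ satisfying (a) and a rich set $X$ that weakly follows $t$. The node $t$ is free. If $s\in P$, $s\subsetneq t$ and $t(|s|)=1$, then $X\menos E(s)$ is poor, and hence so is $X$. This proves (c).

By Lemma~\ref{Noise} there is a thick $Z'\subseteq X$ such that $Z'\cap R^t_\xi$ is thin for each $\xi<|t|$. There are fewer than $\sfrak$ of these sets, so Lemma~\ref{AvoidThin} gives a thick $Z\subseteq Z'$ that is a.d. from all of them. Then $Z$ follows $t$.
\end{proof}

\section{Proof of the Main Theorem}\label{SecMain}

By Lemma~\ref{Guess}, each hypothesis of the Main Theorem implies that $\sfrak=\bfrak$ or that $\Gs(\sfrak)$ holds. We first build the auxiliary family.

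\begin{theorem}\label{Auxiliary}
Assume $\sfrak=\bfrak$ or $\Gs(\sfrak)$. There is a mad family $\Awf$ such that
\begin{enumerate}[(1)]
\item every positive set contains $\cfrak$ many members of $\Awf$, and
\item for every fin sequence $C$ there is an infinite $a_C\subseteq\omega$ such that
\begin{enumerate}[(2.1)]
\item $\bigcup_{n\in a_C}C_n\in\Iwf(\Awf)$, or
\item $\cfrak$ many members of $\Awf$ are selectors of $C$ over $a_C$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
List the fin sequences as $\la C^\alpha\ra_{\alpha<\cfrak}$ so that each one occurs $\cfrak$ many times and the blocks of $C^0$ have unbounded size. We define an increasing continuous sequence of systems $(E_\alpha,P_\alpha)$, $\alpha\leq\cfrak$, with $|\dom E_\alpha|\leq|\alpha|+\aleph_0$, starting from the empty system. At each step only free nodes are added. Hence the labels on a node and on its initial segments never change once that node is in the domain, and unions at limit steps are systems. At step $\alpha$, put $C=C^\alpha$.

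\medskip\noindent
\emph{First occurrence of $C$.} If $\omega$ is poor for $\Awf(E_\alpha,P_\alpha)$ and $C$, do nothing. Otherwise call $C$ \emph{active}, and take $t=t_C$ and $Z$ from the Main Lemma. Choose $n_0<n_1<\cdots$ with $|Z\cap C_{n_j}|\geq2^j$ and distinct points $z_\tau\in Z\cap C_{n_{|\tau|}}$ for $\tau\in2^{<\omega}$. Put $a_C=\{n_j:j<\omega\}$ and
\[G^C_r=\{z_{r\rest j}:j<\omega\}\qquad(r\in2^\omega).\]
Each $G^C_r$ is a selector of $C$ over $a_C$. The nodes $t\conc\sigma$, for $\sigma\in2^{<\omega}$, are free and have open length. Extend $E_\alpha$ by
\[E_{\alpha+1}(t\conc\sigma)=\{z_\tau:|\tau|>|\sigma|\text{ and }\tau(|\sigma|)=1\},\]
and put $P_{\alpha+1}=P_\alpha$. From now on, $G^C_r$ follows $t\conc r$ for every $r\in2^\omega$.

\medskip\noindent
\emph{Later occurrences of $C$.} If $C$ is not active, do nothing. If it is, the nodes $t_C\conc r$ are pairwise incomparable and have open length. As $|\dom E_\alpha|<\cfrak$, one of them is free. Add it to the domain and to $P_\alpha$, with label $G^C_r$. Clause (i) of Definition~\ref{DefSystem} holds. For (ii), no old node extends $t_C\conc r$. An element of $P_\alpha$ below $t_C\conc r$ is a proper initial segment of $t_C$, and it was already present when $t_C$ was chosen, since afterwards no initial segment of $t_C$ is free. So (c) of the Main Lemma applies to it.

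\medskip
Let $\Awf=\Awf(E_\cfrak,P_\cfrak)$. Every active $C$ satisfies (2.2). In particular, $C^0$ does, so $\Awf$ is infinite.

To prove (1), let $X$ be positive. If an infinite subset of $X$ is a.d. from all members of $\Awf$, divide that subset into blocks of increasing size. Otherwise there are distinct $A_k\in\Awf$, $k<\omega$, with $X\cap A_k$ infinite, and we choose blocks $C_n\subseteq X$ with $|C_n\cap A_k|>n$ for all $k\leq n$. In both cases we get a fin sequence $C$ inside $X$ such that $\omega$ is rich for $\Awf$ and $C$, and hence for every subfamily of $\Awf$. So $C$ is active, and $X$ contains the $\cfrak$ many members of $\Awf$ of the form $G^C_r$. It follows that $\Awf$ is maximal.

Finally, suppose that $C$ is not active. Then $\omega\menos B$ is thin for some $B\in\Iwf(\Awf)$. Let $w$ be least such that there are $B\in\Iwf(\Awf)$ and an infinite $a$ with $|C_n\menos B|\leq w$ for all $n\in a$. If $w>0$, infinitely many of these sets $C_n\menos B$ are nonempty. By maximality some $A\in\Awf$ meets infinitely many of them, and $B\cup A$ contradicts the choice of $w$. So $w=0$, and (2.1) holds with $a_C=a$.
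\end{proof}

The gluing step needs no hypothesis beyond ZFC.

\begin{theorem}\label{Glue}
If a mad family satisfies (1) and (2) of Theorem~\ref{Auxiliary}, then there is a completely separable, totally pseudocompact mad family.
\end{theorem}
\begin{proof}
Let $\Awf$ be the given family. List, in order type $\cfrak$, all pairs $(C,X)$ where $X$ is positive and $C$ is a fin sequence. By recursion, assign to each pair three distinct members $G_{C,X}$, $Y_{C,X}$, $Y'_{C,X}$ of $\Awf$ that have not been used before, so that $Y_{C,X}$ and $Y'_{C,X}$ are subsets of $X$ and, if $C$ satisfies (2.2), $G_{C,X}$ is a selector of $C$ over $a_C$. This is possible because fewer than $\cfrak$ members have been used at each step.

Let $\Bwf$ be obtained from $\Awf$ by replacing, for each pair $(C,X)$, the two sets $G_{C,X}$ and $Y_{C,X}$ by their union. Then $\Bwf$ is a mad family and $\Iwf(\Bwf)=\Iwf(\Awf)$. The sets $Y'_{C,X}$ belong to $\Bwf$, so $\Bwf$ is completely separable.

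We check $(*)$ of Lemma~\ref{Criterion} for $\Bwf$, with $a=a_C$. Let $p$ be an ultrafilter and let $X$ be a selector of $C$ over $b\subseteq a_C$, where $b\in p$. If $X\in\Iwf(\Bwf)$, then finitely many members of $\Bwf$ almost cover $X$. One of them, $B$, satisfies $d_C(B\cap X)\in p$ and is as required. If $X$ is positive, then (2.1) fails for $C$, so (2.2) holds. The set $B=G_{C,X}\cup Y_{C,X}$ is then in $\Bwf$, has infinite intersection with $X$, and satisfies $d_C(B)\supseteq a_C\in p$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{Guess} and Theorems~\ref{Auxiliary} and~\ref{Glue}, there is a completely separable, totally pseudocompact mad family. Apply Lemma~\ref{Products}.
\end{proof}

Together with the earlier results, this locates any possible counterexample.

\begin{corollary}\label{Remaining}
If there is no pseudocompact mad family, then there is an inner model with a measurable cardinal, $\sfrak>\aleph_\omega$, $\Gs(\sfrak)$ fails, and either $\sfrak<\bfrak<\cfrak$ or $\bfrak<\sfrak\leq\afrak$.
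\end{corollary}
\begin{proof}
By Theorems~\ref{Auxiliary} and~\ref{Glue}, $\sfrak\neq\bfrak$ and $\Gs(\sfrak)$ fails, so Lemma~\ref{Guess} gives the first two assertions. The case $\bfrak=\cfrak$ is excluded by \cite{RY} and the case $\afrak<\sfrak$ by \cite{CR}.
\end{proof}

\section{Questions}\label{SecQ}

The principle $\Gs(\sfrak)$ enters the proof once in each of the two constellations left by Corollary~\ref{Remaining}. When $\sfrak<\bfrak$ it is used only in Lemma~\ref{NoFullBranch}, where the bound $\eta<\sup S$ plays no role.

\begin{question}
Does $\sfrak<\bfrak$ imply, in ZFC, that there is a pseudocompact mad family?
\end{question}

When $\bfrak<\sfrak$ it is used only in Lemma~\ref{Noise}, to keep the family $\Nwf$ of size ${<}\bfrak$, so that Lemma~\ref{Rich}(c) applies. That family always has size ${<}\sfrak$. A positive answer to the next question would therefore settle this constellation.

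\begin{question}
Assume $\bfrak<\sfrak\leq\afrak$. Does Lemma~\ref{Rich}(c) hold for all $\Nwf\subseteq\Awf$ of size ${<}\sfrak$?
\end{question}

Our family is completely separable, while a pseudocompact mad family need not be. We know of no implication between the two existence problems.

\begin{question}
Does the existence of a completely separable mad family imply that of a pseudocompact one?
\end{question}

\end{document}
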